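\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\top}
\newcommand{\ninf}[1]{\| #1 \|_\infty}

\begin{document}

\title{A short proof of upper bounds for\\
rounded Newton's method on\\
monotone polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The termination probabilities of recursive probabilistic systems form the
least fixed point (LFP) of a {\em monotone polynomial system} (MPS) of
equations, $x=P(x)$. Stewart, Etessami and Yannakakis bounded the number of
iterations, and the number of bits, with which the rounded decomposed
Newton's method approximates the LFP of an arbitrary MPS. Their proof rests
on a perturbation theorem for LFPs, obtained from condition number estimates,
together with a separate convergence analysis.

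We give a short proof that needs neither. It shows that the rounded iterates
never decrease, and that one weighted average of the residuals is
consequently halved by every Newton step. A small residual then forces a
small error. Beyond elementary algebra, the proof uses only the
Perron--Frobenius theorem. It yields the bounds of Stewart, Etessami and
Yannakakis with their exact constants, and it removes from them a factor
equal to the depth of the decomposition.
\end{abstract}

\section{Introduction}

Recursive Markov chains, probabilistic pushdown automata, branching processes
and quasi-birth-death processes are finite descriptions of infinite-state
random processes. Most questions about them lead to their {\em termination
probabilities}. These form the least non-negative solution $q^*$ of a system
$x=P(x)$ of polynomial equations with non-negative coefficients. Since $q^*$
is usually irrational, one approximates it, and the standard tool is Newton's
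method, applied to one strongly connected component (SCC) of the system at a
time. To keep the numbers short, each iterate is rounded down. The question
is how many iterations, and how many bits, guarantee an error of at most
$\epsilon$.

\medskip
{\bf Previous Work.}
Etessami and Yannakakis \cite{EY09} introduced the decomposed method and
proved that it converges in exact arithmetic. Esparza, Kiefer and
Luttenberger \cite{EKL10} bounded its rate explicitly for strongly connected
systems. They measure the error against a {\em cone vector}, that is, a
vector $v>0$ with $P'(q^*)v\le v$. For general systems they proved linear
convergence after an initial phase, whose length they did not bound. The
rounded iteration comes from \cite{ESY12}, where it is analyzed for
probabilistic polynomial systems.

Stewart, Etessami and Yannakakis \cite{SEY} settled the general case. Their
main result (Theorems 3 and 4 of the arXiv version, whose numbering we use)
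is that $k_P+2^f\log(1/\epsilon)$ iterations per SCC, and about as many bits,
suffice. Here $f$ is the largest number of nonlinear SCCs on a dependency
path, and $k_P$ is explicit. Theirs is the only proof of this result that we
know. An SCC is solved with approximate values for the SCCs below it, so the
system actually solved has a perturbed LFP. The proof in \cite{SEY} bounds
the distance between the true and the perturbed LFP by estimating the norm of
an inverse Jacobian at their midpoint, with a condition number lemma from
\cite{EWY10}. It then shows in three cases that the iterates exist, and uses
a cone vector to show that they approach the perturbed LFP. A further
argument treats LFPs with coordinates above~$1$.

\medskip
{\bf Our Results.}
We prove the main result of \cite{SEY} by following one number per SCC. Let
$x=G(x)$ be the system actually solved for the SCC, and let $w$ be the
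{\em left} Perron vector of the Jacobian of the true system at its LFP. The
number is the weighted residual $w^\T(G(x)-x)$. There are three steps.
\begin{enumerate}
\item The rounded iterates never decrease. The reason is that the previous
iterate already lies on the rounding grid.
\item A Newton step in a non-negative direction at least halves the weighted
residual. Rounding adds at most the grid spacing to it.
\item The weighted residual of the true system is at least a constant times
the squared error, or times the error itself if the SCC is linear.
\end{enumerate}
The perturbed LFP never appears, and no inverse matrix is estimated. Errors
in lower SCCs enter only once, as an additive term in the final residual. As
in \cite{SEY}, an induction over the SCCs finishes the proof.

The result, Theorem~\ref{thm:main}, bounds the relative error for every MPS,
whatever the size of its LFP. It implies Theorems 3 and 4 of \cite{SEY} with
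their constants (Corollary~\ref{cor:sey}), and the depth $d$ of the
decomposition no longer multiplies $k_P$. To express $k_P$ by the input size
alone, one also needs an upper bound on $q^*$. In \cite{SEY} this comes from
a root separation theorem \cite{HKLMT}. We give a direct proof, which also
improves the bound.

Several ingredients are known. Monotonicity of the {\em exact} Newton
sequence and the identity~(\ref{eq:res}) are classical; see
\cite{OR70,EY09,EKL10,Pol13}. Comparing coordinates along paths of the
dependency graph is a device of \cite{EKL10,ESY12,SEY}, and the loss of a
square root per SCC goes back to \cite{EKL10}. Rescaling the LFP to $\one$ is
the usual renormalization of a weighted grammar \cite{AMP99}. Projecting the
equations along the range of the Jacobian is familiar from the local theory
of Newton's method at singular roots \cite{Red78}. We have not found steps 1
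and 2 in earlier work, and they are what makes the short proof possible.

Section~2 fixes the definitions. Sections~3 and~4 contain the entire proof of
the main theorem, and Section~5 applies it to probabilistic 1-counter
automata. Appendix~A bounds the size of the LFP. Appendix~B, which is not
used elsewhere, recovers the auxiliary Theorem~2 of \cite{SEY}.

\section{Definitions and Background}

Inequalities between vectors or matrices, strict or not, are meant in every
coordinate. We write $v_{\min}$ and $v_{\max}$ for the extreme coordinates of
$v$, and $\one$ for the all-ones vector. Logarithms have base~$2$.

A {\em monotone polynomial system} (MPS) $x=P(x)$ consists of $n$ equations
\[
x_i=P_i(x)=\sum_{\kappa\in\mathcal C_i}c_{i,\kappa}\,x^\kappa ,
\]
where $\mathcal C_i\subset\mathbb N^n$ is finite, $c_{i,\kappa}>0$, and
$x^\kappa=x_1^{\kappa_1}\cdots x_n^{\kappa_n}$. Constant terms count as
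coefficients, and $c_{\min}$ is the smallest coefficient. If the coefficients
are rational, $|P|$ is the bit length of the system, with numerators and
denominators written in binary. We write $P'$ for the Jacobian.

Suppose that $z\ge0$ and $P(z)\le z$. Then the sequence $P^k(0)$ increases
and stays below $z$. Its limit $q^*$ is therefore the {\em least fixed point}
(LFP), and
\begin{equation}\label{eq:least}
z\ge0\ \text{ and }\ P(z)\le z\quad\Longrightarrow\quad q^*\le z .
\end{equation}
We adopt the standing convention of \cite{SEY}: {\em the input MPS has degree
at most $2$ and a finite LFP $q^*>0$}. Any MPS with a finite LFP can be
brought to this form in polynomial time
\cite[Propositions 7.3 and 7.4]{EY09}.

The {\em dependency graph} has an edge $i\to j$ when $x_j$ occurs in $P_i$.
For an SCC $S$, let $D(S)$ be the set of variables outside $S$ that are
reachable from $S$. The SCC is {\em linear} if $P_S(x_S,q^*_{D(S)})$ has
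degree at most $1$ in $x_S$, and {\em nonlinear} otherwise. The {\em depth}
$d$ is the largest number of SCCs on a path in the DAG of SCCs. The
{\em nonlinear depth} $f$ is the largest number of nonlinear SCCs on such a
path.

\begin{definition}[\cite{ESY12,SEY}]
The Newton operator of $x=G(x)$ is
\[
\NN_G(x)=x+(I-G'(x))^{-1}(G(x)-x).
\]
{\bf Rounded-down Newton's method (R-NM)} with parameter $h$ starts from
$x^{(0)}=0$. It computes $y^{(k)}=\NN_G(x^{(k)})$, and obtains $x^{(k+1)}$ by
rounding each coordinate of $\max\{y^{(k)},0\}$ down to a multiple of
$2^{-h}$.

{\bf Rounded-down decomposed Newton's method (R-DNM)} with positive integer
parameters $g,h$ treats the SCCs of $x=P(x)$ bottom-up. For an SCC $S$ it
runs R-NM on $x_S=P_S(x_S,\tilde q_{D(S)})$, for $g$ iterations if $S$ is
nonlinear and for one iteration if $S$ is linear. The last iterate is
$\tilde q_S$.
\end{definition}

We use the following textbook facts about the spectral radius $\rho(\cdot)$;
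see \cite{BP94}. If $A\ge0$ and $\rho(A)<1$, then
$(I-A)^{-1}=\sum_kA^k\ge0$. If $B\ge0$ is a square matrix whose graph is
strongly connected, then by the Perron--Frobenius theorem:
\begin{itemize}
\item $B$ has positive left and right eigenvectors for the eigenvalue
$\rho(B)$;
\item $\rho(A)<\rho(B)$ whenever $0\le A\le B$ and $A\ne B$.
\end{itemize}
Both statements hold trivially for the $1\times1$ zero matrix, so SCCs
without edges need no special treatment.

\medskip
\noindent{\bf Bounds on the size of the LFP.}
The next theorem serves only to restate the main bound in terms of $|P|$. It
is proved in Appendix~A. Its first part is from \cite{SEY}. Its second part
improves the exponent $2(n+1)(|P|+2(n+1)\log(2n+2))5^n$ obtained there.

\begin{theorem}\label{thm:size}
If $x=P(x)$ has rational coefficients, then
\[
q^*_{\min}\ge2^{-(2^n-1)|P|}\qquad\text{and}\qquad
q^*_{\max}\le2^{2n3^n|P|}.
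\]
\end{theorem}

\section{Strongly Connected Monotone Polynomial Systems}\label{sec:scc}

In this section $x=F(x)$ is a strongly connected MPS of degree at most $2$,
in $m$ variables, whose LFP is $\one$. The coefficients of each $F_i$ thus
sum to $1$. Let $\mu\in(0,1]$ be a lower bound on these coefficients. Put
$\nu=1$ if $F$ is linear and $\nu=2$ otherwise.

Let $G$ arise from $F$ by lowering some constant and linear coefficients,
possibly to $0$. We run R-NM on $x=G(x)$, and we allow each coordinate to
have its own grid spacing in place of $2^{-h}$.

\begin{theorem}\label{thm:scc}
\begin{enumerate}
\item All iterates are defined, and
$0=x^{(0)}\le x^{(1)}\le\dots\le\one$.
\item Let $g\ge1$ and $\delta>0$. Suppose that
$G(\one)\ge(1-2\delta)\one$, that all grid spacings are at most $\delta$,
and, if $F$ is nonlinear, that $2^{-g}\le\delta$. Then
\[
\ninf{\one-x^{(g)}}\le(2/\mu)^{2m}\,\delta^{1/\nu}.
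\]
\end{enumerate}
\end{theorem}

The maps $F$ and $G$ have the same homogeneous quadratic part $Q$, which is
non-negative and monotone on non-negative vectors. For all $x$ and $z$,
\begin{equation}\label{eq:taylor}
G(z)=G(x)+G'(x)(z-x)+Q(z-x),
\end{equation}
and the same holds for $F$. Put $B=F'(\one)$ and $\rho=\rho(B)$. We have
$B_{ij}\ge\mu$ for each edge $i\to j$, and $0\le G'(x)\le F'(x)\le B$ for
$0\le x\le\one$. Choose $w>0$ with
\[
w^\T B=\rho\,w^\T,\qquad w^\T\one=1 .
\]

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item[(a)] $\rho\le1$ and $w_{\min}\ge\mu^{m-1}/m$.
\item[(b)] If $F$ is linear, then $1-\rho\ge\mu w_{\min}$.
\item[(c)] $\rho(G'(x))<1$ if $F$ is linear or if $0\le x<\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v>0$ satisfy $Bv=\rho v$. If $\rho>1$, then for small $t>0$ we have
$F(\one-tv)=\one-t\rho v+t^2Q(v)\le\one-tv$, contrary to~(\ref{eq:least}). So
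$\rho\le1$, and each edge $i\to j$ gives $w_j\ge w_iB_{ij}\ge\mu w_i$. Some
coordinate of $w$ is at least $1/m$, and every other is reached from it along
at most $m-1$ edges.

(b) Multiplying $\one=F(0)+B\one$ by $w^\T$ gives $1-\rho=w^\T F(0)$. Since
$0$ is not a fixed point, some coordinate of $F(0)$ is at least $\mu$.

(c) If $F$ is linear, then $\rho(G'(x))\le\rho<1$. Otherwise $x<\one$ implies
$F'(x)\ne B$, and so $\rho(G'(x))<\rho\le1$.\qed
\end{proof}

The next lemma turns a small residual into a small error.

\begin{lemma}\label{lem:err}
Let $0\le y\le\one$ and $y\le F(y)$, and put $e=\one-y$. Then
\[
\text{\rm(a)}\ \ e_{\min}\ge\mu^{m-1}e_{\max},\qquad\qquad
\text{\rm(b)}\ \ w^\T(F(y)-y)\ge\frac{\mu^m}{m}\,e_{\min}^{\,\nu}.
\]
\end{lemma}

\begin{proof}
(a) Let $i\to j$ be an edge. At $y$, a monomial containing $x_j$ is at most
$y_j$, and every other monomial is at most $1$. Hence
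$e_i\ge1-F_i(y)\ge\mu e_j$. Follow a shortest path from a smallest coordinate
of $e$ to a largest one.

(b) Expanding $F$ at $\one$ gives $F(y)-y=e-Be+Q(e)$, so
\[
w^\T(F(y)-y)=(1-\rho)\,w^\T e+w^\T Q(e).
\]
Both terms are non-negative. If $F$ is linear, the first is at least
$\mu w_{\min}e_{\min}$. Otherwise the second is at least
$\mu w_{\min}e_{\min}^2$. Now use Lemma~\ref{lem:w}(a).\qed
\end{proof}

We turn to the iteration. If $y^{(k)}$ is defined, then~(\ref{eq:taylor}) and
the definition of $\NN_G$ give, for every vector $z$,
\begin{equation}\label{eq:step}
(I-G'(x^{(k)}))\,(y^{(k)}-z)=G(z)-z-Q(z-x^{(k)}).
\end{equation}
In particular, for $z=y^{(k)}$,
\begin{equation}\label{eq:res}
G(y^{(k)})-y^{(k)}=Q(y^{(k)}-x^{(k)}).
\end{equation}

\begin{lemma}\label{lem:mono}
For every $k\ge0$, the matrix $(I-G'(x^{(k)}))^{-1}$ exists and is
non-negative, and
\[
x^{(k)}\le x^{(k+1)}\le y^{(k)}\le G(y^{(k)})\le\one .
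\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $F$ is nonlinear, we also maintain
$x^{(k)}<\one$. Lemma~\ref{lem:w}(c) then provides the non-negative inverse.
So whenever the right side of~(\ref{eq:step}) is $\ge0$ or $\le0$, the same
is true of $y^{(k)}-z$.

For $z=\one$ the right side is $\le0$, so $y^{(k)}\le\one$. For $k=0$ and
$z=0$ it is $G(0)\ge0$, so $y^{(0)}\ge x^{(0)}$. For $k\ge1$ and
$z=y^{(k-1)}$ it equals, by~(\ref{eq:res}),
\[
Q(y^{(k-1)}-x^{(k-1)})-Q(y^{(k-1)}-x^{(k)}).
\]
This is $\ge0$ because $x^{(k-1)}\le x^{(k)}\le y^{(k-1)}$. Hence
$y^{(k)}\ge y^{(k-1)}\ge x^{(k)}$.

Since $x^{(k)}$ is a grid point below $y^{(k)}$, rounding down gives
$x^{(k)}\le x^{(k+1)}\le y^{(k)}$. By~(\ref{eq:res}),
$y^{(k)}\le G(y^{(k)})\le F(y^{(k)})\le\one$.

Finally, let $F$ be nonlinear. If a coordinate of $y^{(k)}$ were $1$, then
$y^{(k)}=\one$ by Lemma~\ref{lem:err}(a), and~(\ref{eq:res}) would give
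$Q(\one-x^{(k)})\le0$. This is impossible, as $Q\ne0$ and $\one-x^{(k)}>0$.
So $x^{(k+1)}\le y^{(k)}<\one$.\qed
\end{proof}

Define the {\em weighted residual} $R(x)=w^\T(G(x)-x)$.

\begin{lemma}\label{lem:half}
If all grid spacings are at most $\delta$, then
\[
R(y^{(k)})\le\tfrac12R(x^{(k)})\qquad\text{and}\qquad
R(x^{(k+1)})\le R(y^{(k)})+\delta .
\]
\end{lemma}

\begin{proof}
Write $x=x^{(k)}$, $y=y^{(k)}$ and $\Delta=y-x$. By Lemma~\ref{lem:mono},
$\Delta\ge0$ and $w^\T G'(y)\le w^\T B\le w^\T$. Since $G$ is quadratic,
$2Q(\Delta)=(G'(y)-G'(x))\Delta$. So~(\ref{eq:res}) gives
\[
2R(y)=w^\T(G'(y)-G'(x))\Delta\ \le\ w^\T(I-G'(x))\Delta=R(x).
\]
The second claim follows from $G(x^{(k+1)})\le G(y)$ and
$x^{(k+1)}\ge y-\delta\one$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:scc}]
Part 1 is contained in Lemma~\ref{lem:mono}. It implies part 2 when
$\delta>1$, so let $\delta\le1$. Put $y=y^{(g-1)}$ and $e=\one-y$.

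If $F$ is linear, then $R(y)=0$ by~(\ref{eq:res}). If $F$ is nonlinear, then
$R(0)\le1$ and Lemma~\ref{lem:half} give
$R(y^{(k)})\le2^{-k-1}+\delta$ by induction, so $R(y)\le2\delta$. The map
$F-G$ has non-negative coefficients, so
$F(y)-G(y)\le F(\one)-G(\one)\le2\delta\one$. In both cases, therefore,
\[
w^\T(F(y)-y)\le R(y)+2\delta\le2^\nu\delta .
\]
By Lemma~\ref{lem:mono}, $y$ satisfies the hypotheses of
Lemma~\ref{lem:err}. That lemma gives
$e_{\min}\le2m\mu^{-m}\delta^{1/\nu}$, and then
$e_{\max}\le2m\mu^{-2m}\delta^{1/\nu}$. The last rounding adds at most
$\delta\le\delta^{1/\nu}$, and $2m+1\le4^m$.\qed
\end{proof}

\section{General Monotone Polynomial Systems}\label{sec:gen}

For an MPS $x=P(x)$, let $\mu$ be the smallest share that a single term
contributes to its equation at the LFP:
\begin{equation}\label{eq:mu}
\mu=\min_{i,\ \kappa\in\mathcal C_i}\frac{c_{i,\kappa}(q^*)^\kappa}{q^*_i},
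\qquad\text{so that}\qquad
\frac{c_{\min}\min\{1,q^*_{\min}\}^2}{q^*_{\max}}\le\mu\le1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $x=P(x)$ be an MPS with $n$ variables, LFP $q^*>0$ and nonlinear depth
$f$. Run R-DNM with parameters $g,h$, and put
$\theta=\max\{2^{-g},\,2^{-h}/q^*_{\min}\}$. Then all iterations are defined,
$0\le\tilde q\le q^*$, and
\[
q^*-\tilde q\ \le\ (2/\mu)^{2n}\,\theta^{2^{-f}}\,q^* .
\]
In particular, $\ninf{q^*-\tilde q}\le\epsilon$ whenever $g\ge t$ and
$h\ge t+\log(1/q^*_{\min})$, where
\begin{equation}\label{eq:t}
t=2^f\Bigl(\log\frac{q^*_{\max}}{\epsilon}+2n\log\frac2\mu\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
We first change units, in the analysis only. Let
$\Lambda=\mathrm{diag}(q^*)$ and $\bar P(x)=\Lambda^{-1}P(\Lambda x)$. Then
$\bar P$ has LFP $\one$, and its smallest coefficient is $\mu$. By the chain
rule, $\NN_{\bar P}(x)=\Lambda^{-1}\NN_P(\Lambda x)$, and likewise for every
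subsystem. So $z=\Lambda^{-1}\tilde q$ is the output of R-DNM on $\bar P$,
with grid spacing $2^{-h}/q^*_i\le\theta$ in coordinate $i$.

Consider an SCC $S$, and suppose that $0\le z_{D(S)}\le\one$. Put
\[
F(x)=\bar P_S(x,\one),\qquad G(x)=\bar P_S(x,z_{D(S)}).
\]
The LFP of $F$ is $\one$. Indeed, a smaller fixed point, extended by ones
outside $S$, would violate~(\ref{eq:least}) for $\bar P$. As $\bar P$ has
degree at most $2$, the maps $F$ and $G$ have the same quadratic part. We are
thus in the setting of Section~\ref{sec:scc}, with $m=|S|$. By
Theorem~\ref{thm:scc}(1) and bottom-up induction, all iterations are defined
and $0\le z\le\one$. This proves the theorem if $\theta>1$, so let
$\theta\le1$.

Put $K=(2/\mu)^2$. Let $f_S$ be the largest number of nonlinear SCCs on a
path that starts at $S$. We show by bottom-up induction that
\begin{equation}\label{eq:ind}
\ninf{\one-z_S}\le K^{|S|+|D(S)|}\,\theta^{2^{-f_S}}.
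\end{equation}
Let $f'=f_S-(\nu-1)\ge0$ and
$\delta=K^{|D(S)|}\theta^{2^{-f'}}\ge\theta$. Every SCC $T\subseteq D(S)$ has
$|T|+|D(T)|\le|D(S)|$ and $f_T\le f'$. So $z_{D(S)}\ge(1-\delta)\one$ by the
induction hypothesis, vacuously if $D(S)$ is empty. Each monomial has at most
two factors, and the coefficients of each $\bar P_i$ sum to $1$. Hence
$G(\one)\ge(1-2\delta)\one$. Now Theorem~\ref{thm:scc}(2) gives
$\ninf{\one-z_S}\le K^{|S|}\delta^{1/\nu}$, which implies~(\ref{eq:ind}).

Since $|S|+|D(S)|\le n$ and $f_S\le f$, the error bound follows. The last
statement is the case $\theta\le2^{-t}$.\qed
\end{proof}

It remains to compare constants. The following corollary contains Theorem~4
of \cite{SEY}. For $q^*\le\one$ we have $u=0$ and
$\alpha=\min\{1,c_{\min}\}\,q^*_{\min}/2$, and it contains their Theorem~3.

\begin{corollary}\label{cor:sey}
Let $u=\max\{0,\lceil\log q^*_{\max}\rceil\}$, and put
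\begin{align*}
\alpha&=2^{-2u}\min\{1,c_{\min}\}\min\{1,q^*_{\min}/2\},\\
L&=2u+(4n+1)\log(1/\alpha)+\log(16n)+\log\ninf{P(\one)},\\
T&=2^f\,(\log(1/\epsilon)+dL).
\end{align*}
If $g\ge T+2$ and $h\ge T+3-u$, then R-DNM returns $\tilde q\le q^*$ with
$\ninf{q^*-\tilde q}\le\epsilon$.
\end{corollary}

\begin{proof}
Both for $u=0$ and for $u\ge1$ we have
$\alpha\le2^{-u-1}\min\{1,c_{\min}\}\min\{1,q^*_{\min}\}$. Hence
$\alpha\le\min\{1,q^*_{\min}\}$, and $\alpha^2\le\mu/2$ by~(\ref{eq:mu}).

Also $q^*_{\max}\le2^u\ninf{P(\one)}$. This is clear if
$\ninf{P(\one)}\ge1$. Otherwise $q^*\le\one$ by~(\ref{eq:least}), and
$q^*=P(q^*)\le P(\one)$. Together these facts give
\[
L\ \ge\ u+\log(1/\alpha)+\log q^*_{\max}+2n\log(2/\mu)\ \ge\ 0 .
\]
As $d\ge1$, we get $T\ge t+u+\log(1/\alpha)$. So $g\ge t$ and
$h\ge t+\log(1/q^*_{\min})$, and Theorem~\ref{thm:main} applies.\qed
\end{proof}

\begin{corollary}\label{cor:size}
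Let $x=P(x)$ have rational coefficients, and let $0<\epsilon<1$. Then R-DNM
achieves error at most $\epsilon$ with
$g=h=\lceil k_P+2^f\log(1/\epsilon)\rceil$, where
\[
k_P=O(2^f2^nn|P|)\ \text{ if }q^*\le\one,\qquad
k_P=O(2^f3^nn^2|P|)\ \text{ in general.}
\]
With the least parameters allowed by Theorem~\ref{thm:main}, it runs in time
polynomial in $|P|$, $2^f$, $\log(1/\epsilon)$, $|\log q^*_{\min}|$ and
$|\log q^*_{\max}|$ on a Turing machine.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:size} gives $\log(1/q^*_{\min})\le2^n|P|$ and
$u\le2n3^n|P|$. With~(\ref{eq:mu}) and $c_{\min}\ge2^{-|P|}$ it also gives
$\log(2/\mu)\le2^{n+1}|P|+u$. Substitute these in~(\ref{eq:t}). For the
running time, every coordinate of an iterate is a multiple of $2^{-h}$ in
$[0,2^u]$. So each of the at most $ng$ iterations solves a linear system of
size polynomial in $|P|$, $h$ and $u$.\qed
\end{proof}

The corresponding values of $k_P$ in \cite{SEY} are $O(2^f2^nnd|P|)$ and
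$O(2^f5^nn^2d(|P|+n\log n))$.

\section{MPSs and Probabilistic 1-Counter Automata}

A {\em probabilistic 1-counter automaton} (p1CA) is a finite-state
probabilistic machine with a counter, which each transition changes by at
most $1$. Its termination probability for a pair of control states $(a,a')$
is the probability that, from $a$ with counter value $1$, the counter first
reaches $0$ in state $a'$.

Suppose there are $r$ control states, and that every transition probability
is a ratio of $b$-bit integers. We quote the following from \cite{EWY10}. The
positive termination probabilities form the LFP $q^*\le\one$ of a quadratic
MPS with $n\le r^2$ variables, whose coefficients are sums of transition
probabilities. This MPS has nonlinear depth $f\le1$, and
$q^*_{\min}\ge2^{-br^3}$.

\begin{theorem}
For $0<\epsilon<1$, R-DNM with
$g=h=17br^5+\lceil2\log(1/\epsilon)\rceil$ approximates the termination
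probabilities to within $\epsilon$. It runs in time polynomial in the size of
the p1CA and in $\log(1/\epsilon)$, on a Turing machine.
\end{theorem}

\begin{proof}
By~(\ref{eq:mu}), $\log(2/\mu)\le1+b+2br^3\le4br^3$. Hence
$t\le16br^5+2\log(1/\epsilon)$, while $\log(1/q^*_{\min})\le br^5$. Apply
Theorem~\ref{thm:main}. The running time follows as in
Corollary~\ref{cor:size}.\qed
\end{proof}

This is Theorem~5 of \cite{SEY}, with $O(br^5)$ in place of $O(br^7)$. The
model checking algorithm of \cite{SEY} calls it as a subroutine, and is
unaffected by the change of proof.

\appendix

\section{Proof of Theorem~\ref{thm:size}}

{\em Lower bound.} This is the argument of \cite{SEY}. The support of
$P^{k+1}(0)$ contains that of $P^k(0)$ and is determined by it. So the
supports are constant from $k=n$ on, and $q^*>0$ forces $P^n(0)>0$. Let
$c=2^{-|P|}\le c_{\min}$. By induction, every positive coordinate of $P^k(0)$
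is at least $c^{2^k-1}$. Now use $q^*\ge P^n(0)$.

\medskip
\noindent{\em Upper bound.} We deform the system by higher powers of the
variables, in the manner of Canny \cite{Can90}. Monotonicity lets us follow
the LFP through the deformation.

The {\em norm} of an integer polynomial is the sum of the absolute values of
its coefficients. It is submultiplicative. Let $b_i$ be the product of the
denominators in $P_i$, and put $E_i(x)=b_i(P_i(x)-x_i)$. This integer
polynomial has norm at most
$b_i\prod_\kappa(1+c_{i,\kappa})\le H$, where $H=2^{|P|}$. For $s>0$ consider
\begin{equation}\label{eq:deform}
x_i^3=sE_i(x),\qquad i=1,\dots,n .
\end{equation}
For $x\ge0$ this says $x=P_s(x)$, where $P_s(x)_i=\sigma_i(P_i(x))$ and
$\sigma_i$ is the inverse of $\tau\mapsto\tau+\tau^3/(sb_i)$ on $[0,\infty)$.
The map $P_s$ is monotone and continuous, and $P_s\le P$. So $P_s^k(0)$
increases to a solution $q(s)\le q^*$ of~(\ref{eq:deform}). As $s\to\infty$,
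$P_s$ tends to $P$ uniformly on $[0,q^*]$. Hence
$q(s)\ge P_s^k(0)\to P^k(0)$ for every $k$, and so $q(s)\to q^*$.

Fix $j$. Let $V(x)$ be the vector of the $3^n$ monomials in which every
exponent is at most $2$. We rewrite each entry of $x_jV(x)$ in rounds. In a
round, in every monomial divisible by some $x_i^3$, one such factor is
replaced by $sE_i(x)$. A replacement lowers the degree in $x$, which is at
most $2n+1$ at the start. So at most $2n-1$ rounds occur, and each multiplies
the norm by at most $H$. We obtain a matrix $M(s)$ over $\mathbb Z[s]$, each
row of which has total norm at most $H^{2n-1}$, such that
\[
x_jV(x)=M(s)V(x)\qquad\text{at every solution of~(\ref{eq:deform}).}
\]
One entry of $V(x)$ is $1$, so $q_j(s)$ is an eigenvalue of $M(s)$. Thus
$\chi(q_j(s),s)=0$, where $\chi(X,s)=\det(XI-M(s))$ is a non-zero integer
polynomial of norm at most $(1+H^{2n-1})^{3^n}\le H^{2n3^n}$.

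Divide this equation by the highest power of $s$ in $\chi$, and let
$s\to\infty$. It follows that $q^*_j$ is a root of the coefficient of that
power, a non-zero polynomial in $\mathbb Z[X]$ of norm at most $H^{2n3^n}$.
No root of a non-zero integer polynomial exceeds its norm in absolute value.
Hence $q^*_j\le H^{2n3^n}$.\qed

\section{The Auxiliary Theorem of Stewart, Etessami and Yannakakis}

Nothing above depends on this appendix. Theorem~2 of \cite{SEY} concerns the
perturbed LFP, which our proof avoids. It also guarantees one bit per
iteration inside an SCC, whereas Theorem~\ref{thm:scc} guarantees one bit per
two iterations. The difference costs nothing in the general theorem, since
$2^f\ge2$ as soon as there is a nonlinear SCC. For completeness we derive
that statement too. The proof of its second part is the cone vector argument
of \cite{EKL10}, with rounding handled as in \cite{SEY}.

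\begin{proposition}[{\cite[Theorem 2]{SEY}}]
Let $P(x,y)$ be a vector of $m$ polynomials with non-negative coefficients
and degree at most $2$, in $m$ variables $x$ and some parameters $y$. Let
$0\le b\le a\le\one$ with $a>0$, and put $F=P(\cdot,a)$ and $G=P(\cdot,b)$.
Suppose that $x=F(x)$ is strongly connected, with LFP $0<q\le\one$. Put
\[
\alpha=\min\{1,c_{\min}\}\min\{a_{\min},q_{\min}/2\},\qquad
\eta=2\ninf{P(\one,\one)}\ninf{a-b}.
\]
\begin{enumerate}
\item The system $x=G(x)$ has an LFP $p\le q$, and
$\ninf{q-p}^2\le2m\alpha^{-(3m+1)}\eta$. If $F$ is linear, then
$\ninf{q-p}\le m\alpha^{-(m+2)}\eta$.
\item Let $0<\epsilon<1$, $h\ge2+m\log(1/\alpha)+\log(1/\epsilon)$ and
$g\ge h-1$. Then R-NM on $x=G(x)$ is defined, and
$\ninf{p-x^{(g)}}\le\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=F'(q)$. Apply Lemmas~\ref{lem:w} and~\ref{lem:mono} after rescaling by
$\mathrm{diag}(q)$. They show that $\rho(B)\le1$, strictly if $F$ is linear,
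and that the iterates are defined with $(I-G'(x^{(k)}))^{-1}\ge0$. For
$x\ge q/2$, every edge has an entry of at least $\alpha$ in $F'(x)$.
Following paths as before, for $z\ge0$ we get
\begin{equation}\label{eq:ratio}
F'(x)z\le z\ \text{ or }\ z^\T F'(x)\le z^\T
\quad\Longrightarrow\quad z_{\min}\ge\alpha^{m-1}z_{\max}.
\end{equation}

1. Since $G(q)\le q$, we have $p\le q$. Put $e=q-p$ and $r=F(p)-G(p)$, so
that $0\le r\le\eta\one$. Then
\[
r=e-F'\bigl(\tfrac12(p+q)\bigr)e=e-Be+Q(e).
\]
Let $F$ be nonlinear, and let $w$ be the left Perron vector of $B$ with
$w^\T\one=1$. By~(\ref{eq:ratio}), applied to $w$ and to $e$,
\[
\eta\ge w^\T r\ge w^\T Q(e)\ge\alpha w_{\min}e_{\min}^2
\ge\alpha^{3m-2}e_{\max}^2/m .
\]
Let $F$ be linear, and put $M=(I-B)^{-1}$. Then $e=Mr$ and $MF(0)=q\le\one$.
Some $F_j(0)$ is at least $\alpha^2$, so the entries in column $j$ of $M$ are
at most $\alpha^{-2}$. As $MB\le M$, we can apply~(\ref{eq:ratio}) to each
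row, and all entries of $M$ are at most $\alpha^{-(m+1)}$. Hence
$e_{\max}^2\le e_{\max}\le m\alpha^{-(m+1)}\eta$.

2. Let $v$ be the right Perron vector of $B$ with $v_{\min}=1$.
By~(\ref{eq:ratio}), $v_{\max}\le\alpha^{-m}$. Suppose that $x=x^{(k)}$
satisfies $0\le p-x\le\lambda v$. Then~(\ref{eq:step}) with $z=p$, together
with $G'(p)v\le v$, gives
\[
0\le(I-G'(x))(p-y^{(k)})=\tfrac12(G'(p)-G'(x))(p-x)
\le\tfrac\lambda2(I-G'(x))v .
\]
So $0\le p-y^{(k)}\le\frac\lambda2v$. By induction,
$0\le p-x^{(k)}\le(2^{-k}+2^{1-h})v$. For $k=g$ this is at most
$2^{2-h}\alpha^{-m}\one\le\epsilon\one$.\qed
\end{proof}

\end{document}
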